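\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hg}{\hat g}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Minimal hyperspheres in every conformal class]{Minimal hyperspheres of unbounded Morse index in every conformal class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every conformal class on a closed manifold of dimension at least four contains a smooth metric with infinitely many embedded minimal hyperspheres of uniformly bounded volume and unbounded Morse index. On $S^n$, $4\le n\le 7$, every nearly round metric is conformal to a nearly round metric with this property. For $n=4$ the volume bound is asymptotically optimal.
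\end{abstract}

\maketitle

\section{Introduction}

Chern's spherical Bernstein problem asks whether the equators are the only embedded minimal hyperspheres in the round sphere $(S^n,\gamma_0)$. This is so for $n=3$ \cite{Alm66}. Hsiang \cite{Hsi83a,Hsi83b} found infinitely many others for $n\in\{4,\dots,8,10,12,14\}$, and by work of Tomter \cite{Tom87} and of Qin, Wang and Zhou \cite{QWZ26} there is at least one for each $n\geq4$. Hsiang's hyperspheres in $S^4$ converge to a singular hypersurface of volume $\pi^3$, the \textsl{Clifford football}, and their Morse indices diverge; see \cite{CSW24} for quantitative estimates. All these constructions depend on symmetry.

Carlotto \cite{Car19} obtained a version of this phenomenon without symmetry. He considered nearly round conformal classes on $S^4$ whose Weyl tensor vanishes near two antipodal points, or which contain a nearly round metric whose curvature agrees with the round one to high order at two such points. In each of them he constructed a convergent \textsl{sequence} of metrics $\gamma_k$ of class $C^{q,\alpha}$, and a $\gamma_k$-minimal hypersphere $M_k$ for each $k$, with bounded volumes and diverging indices. He also asked which manifolds other than round spheres contain, for one \textsl{fixed} metric, infinitely many embedded minimal hypersurfaces of fixed topology, bounded volume and unbounded index.

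We show that such a metric exists in every conformal class, on every closed manifold, in every dimension $n\geq4$. Throughout, metrics are smooth and a hypersphere is a hypersurface diffeomorphic to the standard $S^{n-1}$.

\begin{theorem}\label{thm:all}
Let $(N,\gamma)$ be a closed Riemannian manifold of dimension $n\geq4$. Let $U\subset N$ be a nonempty open set, $\alpha\in(0,1)$ and $\eta>0$. There is $f\in C^\infty_c(U)$, with $\|f\|_{C^{0,\alpha}}<\eta$, such that $(N,e^{2f}\gamma)$ contains embedded minimal hyperspheres $M_k\subset U$ with
\begin{equation}\label{eq:goal}
\sup_k\vol(M_k)<\infty,\qquad \lim_{k\to\infty}\Ind(M_k)=\infty .
\end{equation}
\end{theorem}

Near the round metric the conformal factor can be taken small in $C^\infty$, so that the resulting metric has positive curvature. The case $n=4$ of the next statement removes the curvature hypotheses of \cite{Car19} and replaces the sequence $\gamma_k$ by a single smooth metric.

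\begin{theorem}\label{thm:round}
Let $4\le n\le7$. For every $C^\infty$-neighborhood $\mathcal V$ of $\gamma_0$ there is a $C^\infty$-neighborhood $\mathcal U$ of $\gamma_0$ with the following property. Every $\gamma\in\mathcal U$ is conformal to a metric in $\mathcal V$ that admits embedded minimal hyperspheres $M_k$ satisfying \eqref{eq:goal}. If $n=4$ and $\eta>0$ is given in advance, one can also require $\vol(M_k)<\pi^3+\eta$.

For every $n\geq4$, the same statement holds with $M_k$ diffeomorphic to $S^1\times S^{n-2}$.
\end{theorem}

Here $\Ind(M)$ is the number of negative eigenvalues of $-J_M$, where $J_M=\Delta_M+|A|^2+\mathrm{Ric}(\nu,\nu)$. Let us compare these statements with what is known.
\begin{itemize}
\item Theorem \ref{thm:all} fails for $n=3$, since Ejiri and Micallef \cite{EM08} bound the index in terms of area and genus. Under positive Ricci curvature one even has the compactness theorem of Choi and Schoen \cite{CS85}. Minimal two-spheres of unbounded index do exist \cite{HNR03}, but their areas must diverge.
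\item The conformal change in Theorem \ref{thm:round} cannot be omitted. Carlotto, Li and Wang \cite{CLW24} proved that, for each $\eta>0$, a generic metric close enough to $\gamma_0$ on $S^4$ has only finitely many closed embedded minimal hypersurfaces of volume less than $4\pi^2-\eta$. Our result shows that the exceptional metrics nevertheless meet every nearly round conformal class.
\item Equivariant methods also give minimal hyperspheres in certain other symmetric spaces, see for instance \cite{Tom96}. Min-max theory gives infinitely many minimal hypersurfaces in every metric when $3\le n\le7$ \cite{Son23}, but prescribes neither their topology nor a bound on their volume.
\end{itemize}
In Section \ref{sec:concl} we check that $C^{0,\alpha}$ cannot be replaced by $C^1$ in Theorem \ref{thm:all}, and that $\pi^3$ cannot be lowered in Theorem \ref{thm:round}. We do not obtain nearly round metrics with \textsl{hyperspheres} when $n\geq8$.

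Following \cite{Car19}, we first deform a singular hypersurface and then desingularize it, using the conformal factor to absorb errors. However, we invert no global Jacobi operator on a singular hypersurface. We solve the minimal surface equation only to infinite order along the singular set, which can be done whatever the ambient curvature is. To stay within one metric, we embed the singular hypersurface $F_0$ in a family $F_s$ that is minimal to infinite order at $s=0$. This property survives all conformal changes that vanish to infinite order on $F_0$. We show that an arbitrarily small change of this kind turns some $F_s$ into a smooth, nondegenerate minimal hypersurface of large index. Baire's theorem then provides infinitely many of them at once.

Smoothing a singularity at the cost of perturbing the metric goes back to Smale \cite{Sma93}. High-order gluing followed by a conformal correction was recently used by Halavati and Spolaor \cite{HS26} to construct singular examples. The implicit function and nondegeneracy arguments at the end of our proof are the standard ones, cf.\ \cite{Whi91}.

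Section \ref{sec:prelim} contains the local models and two lemmas on formal solutions. The family $F_s$ is constructed in Section \ref{sec:deform}. It is desingularized in Section \ref{sec:desing}, where the theorems are proved.

\section{Preliminaries and recollections}\label{sec:prelim}

We set $H=\operatorname{div}\nu$, so that the linearization of $H$ is $-J$ and
\begin{equation}\label{eq:conf}
H_{e^{2f}g}=e^{-f}\bigl(H_g+(n-1)\partial_\nu f\bigr).
\end{equation}
A function is \textsl{flat} on a set if it vanishes there with all its derivatives. We fix an even cutoff function $\chi$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$.

\subsection{Quadratic cones and their smoothings}

Fix integers $2\le p\le q$ with $m:=p+q\le7$. Write $y=(y',y'')\in\R^p\times\R^q$, $r=|y|$, $\xi'=y'/|y'|$ and $\xi''=y''/|y''|$. The cone
\[
\bC=\{y\neq0:\ (q-1)|y'|^2=(p-1)|y''|^2\}
\]
is minimal, with $|A|^2=(m-2)r^{-2}$. Since $m-2>(m-3)^2/4$, the sharpness of Hardy's inequality shows that $\bC$ is unstable.

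Let $\iota:\R^p\to\R^q$ be the inclusion, let $\Lambda(y',y'')=(-\iota^Ty'',\iota y')$, and consider the rotations $R_s=e^{s\Lambda}$. On $\bC$ we have
\begin{equation}\label{eq:rot}
\langle\Lambda y,\nu\rangle=r\langle\iota\xi',\xi''\rangle .
\end{equation}
Zero is a regular value of $\langle\iota\xi',\xi''\rangle$, as one sees by moving $\xi''$ in the direction $\iota\xi'$. In particular $R_s\bC$ is transverse to $\bC$ for small $s\ne0$.

For the moment, $w=O(r^\mu)$ means that $|\nabla^jw|\le C_jr^{\mu-j}$ for all $j$. The hypersurfaces in the next lemma are well known \cite{Ale93,Maz17}. We recall their construction because it is needed for (2).

\begin{lemma}\label{lem:E}
\begin{enumerate}
\item There are properly embedded minimal hypersurfaces $E^+\cong\R^p\times S^{q-1}$ and $E^-\cong S^{p-1}\times\R^q$ in $\R^m$, invariant under $O(p)\times O(q)$, each of which is, outside a compact set, the normal graph over $\bC$ of an $O(1)$ function.
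\item Let $Y$ be $\bC$, or a translate of $E^\pm$ that avoids the origin. For all $\mu>1$ outside a discrete set, $J_Y$ has a linear right inverse that maps $O(r^{\mu-2})$ functions continuously to $O(r^\mu)$ functions.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We treat $E^+$; for $E^-$ exchange $p$ and $q$. Parametrize the profile curve $(a,b)=(|y'|,|y''|)$ by arclength, with tangent $(\cos\beta,\sin\beta)$. Minimality reads
\[
\beta'=(q-1)\frac{\cos\beta}{b}-(p-1)\frac{\sin\beta}{a}.
\]
Take the regular solution leaving $(0,1)$ with $\beta=0$, for which $\beta'(0)=(q-1)/p$. Then $\beta$ stays in $(0,\pi/2)$, so $a$ and $b$ increase and the curve is complete and embedded. Let $\omega$ be the polar angle of $(a,b)$, and put $\psi=\beta-\omega$, $t=\log r$ and $P=\cos^{p-1}\omega\,\sin^{q-1}\omega$. Then
\[
\omega_t=\tan\psi,\qquad \psi_t=\frac{P_\omega}{P}-(m-1)\tan\psi,\qquad (P\cos\psi)_t=(m-1)P\sin\psi\tan\psi\geq0 .
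\]
Hence the orbit stays in a compact subset of $(0,\frac\pi2)\times(-\frac\pi2,\frac\pi2)$ and converges to the only equilibrium, which represents $\bC$. The characteristic polynomial there is $\kappa^2+(m-1)\kappa+2(m-2)$, whose roots have real part $-(m-1)/2<-1$. This gives (1).

(2) We use the standard weighted theory (\cite{LM85}; see \cite{Mar02} for H\"older spaces). Suppose that $\mu$ is not the real part of the degree of a homogeneous Jacobi field on $\bC$. Then $J_Y:C^{2,\alpha}_\mu\to C^{0,\alpha}_{\mu-2}$ is an isomorphism if $Y=\bC$. In the other case it is Fredholm, and it is onto unless $Y$ has a nonzero Jacobi field that is $O(r^{3-m-\mu})$. Higher derivatives are controlled by Schauder estimates. So it suffices to show that a Jacobi field on $E^+$ which is $O(r^{2-m})$ vanishes.

Expand such a field in spherical harmonics in $\xi'$ and $\xi''$. The coefficient $h$ of a mode of bidegree $(i,j)$ solves
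\[
\mathsf w^{-1}(\mathsf w h')'+|A|^2h=\Bigl(\frac{i(i+p-2)}{a^2}+\frac{j(j+q-2)}{b^2}\Bigr)h,\qquad \mathsf w=a^{p-1}b^{q-1}.
\]
If $i=j=0$, this reads $h_{tt}+(m-3+o(1))h_t+(m-2+o(1))h=0$ as $t\to\infty$. Both limiting exponents have real part $-(m-3)/2>2-m$, so $h=0$.

Translations show that $\sin\beta$ solves the $(1,0)$ equation and that $\cos\beta$ solves the $(0,1)$ equation. Both are positive for $a>0$ and have positive limits at infinity. Let $h_*=\sin\beta$ if $i\geq1$, and $h_*=\cos\beta$ if $i=0<j$. Then $k=h/h_*$ solves $(\mathsf wh_*^2k')'=Q\,\mathsf wh_*^2k$ with $Q\geq0$. Multiply by $k$ and integrate. The boundary term $\mathsf w(hh'-h^2h_*'/h_*)$ vanishes at infinity by the decay of $h$. It vanishes at $a=0$ because $\mathsf w$ does, and because $h=O(a)$ when $i\geq1$. Thus $k$ is constant, and hence zero.
\end{proof}

By scaling, (2) holds on the dilates $\tau Y$ with constants independent of $\tau$.

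\subsection{Hypersurfaces with conical singularities}

\begin{definition}\label{def:conf}
A \textsl{configuration} in a closed manifold $(N^n,\gamma)$ consists of the following data.
\begin{enumerate}
\item[(i)] A nonempty closed submanifold $S$ of codimension $m$, with a tubular neighborhood $S\times B_{r_0}\ni(z,y)$ such that $\gamma=\gamma|_S+dy^2$ at the points of $S$.
\item[(ii)] A compact set $F\supset S$ such that $F\setminus S$ is a smooth embedded two-sided hypersurface, equal to $S\times\bC$ in the tube.
\item[(iii)] A vector field $X$ on $N$, equal to $\Lambda y$ in the tube, whose normal component along $F\setminus S$ has zero as a regular value.
\item[(iv)] A sign for each component of $S$.
\end{enumerate}
The \textsl{resolution} $F^\#$ is the closed manifold obtained from $F$ by replacing $\bC\cup\{0\}$, near each component of $S$, with a small copy of $E^+$ or $E^-$ according to the sign.
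\end{definition}

\begin{remark}\label{rem:normal}
For any metric and any tube, the condition in (i) can be achieved by pulling back $\gamma$ with a diffeomorphism that fixes $S$ and is supported in the tube. Indeed, project the vectors $\partial_{y_i}$ to the normal space of $S$ and apply the Gram--Schmidt process. The new framing is homotopic to the old one, so the uniqueness of tubular neighborhoods applies. If $\gamma$ tends smoothly to a metric satisfying (i), the change of framing tends to the identity. Cutting it off at a fixed radius then gives diffeomorphisms that tend smoothly to the identity.
\end{remark}

\subsection{Uniform estimates}

We shall work with families of metrics, hypersurfaces and functions. A number $\eps\in(0,1]$ is attached to each member of a family, and all constants are uniform over the family. Let $Y$ be $\R^m\setminus\{0\}$, the cone $\bC$, or $\tau E$, where $0<\tau\le1$ and $E$ is a fixed translate of $E^\pm$ avoiding the origin. Fixed rotations of these are also allowed. For a function $w$ on $S\times Y$ we write
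\[
w=O(\eps r^\mu)\quad\text{if}\quad|\nabla_z^i\nabla_y^jw|\le C_{ij}\,\eps r^{\mu-j}\ \text{ for all }i,j .
\]
Thus derivatives along $S$ cost nothing. We write $O(\eps r^\infty)$ if this holds for every $\mu$. In Section \ref{sec:deform} the objects depend smoothly on a parameter $s$, and the same bounds are required of all $s$-derivatives.

Extend $r$ to a positive smooth function on $N\setminus S$. The metric $\hg=r^{-2}\gamma$ on $N\setminus S$ is complete and has bounded geometry, and $d\log r$ is bounded with all its derivatives. A family of properly embedded two-sided hypersurfaces is \textsl{tame} if, with respect to $\hg$, they have tubular neighborhoods of uniform width, and their second fundamental forms are uniformly bounded with all derivatives. We use the same term for hypersurfaces $Z$ of a tame hypersurface $\Sigma$, and then put
\[
d=\min\{1,\dist_\Sigma(\cdot,Z)\}.
\]
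A function on $\Sigma$ is $O(\eps r^\infty d^\infty)$ if each of its $\hg$-derivatives is bounded by $C\eps r^\ell d^\ell$ for every $\ell$. The notation $O(\eps r^\infty)$ is defined in the same way, consistently with the above. A function on $N\setminus S$ that is $O(\eps r^\infty)$ extends smoothly to $N$, is flat on $S$, and has $C^k$ norm at most $C_k\eps$.

We shall use \textsl{Borel summation} three times. Let $\varrho$ be $r$ or the distance from a tame hypersurface. Let $a_k$ be functions vanishing in $\varrho$ to orders $\mu_k\uparrow\infty$, in the sense of estimates of the above kind. Measured against $\varrho^{\mu_{k-1}}$, any $k$ given seminorms of $\chi(\varrho/\delta)a_k$ tend to zero with $\delta$. So if $\delta_k\to0$ fast enough, the series $a=\sum\chi(\varrho/\delta_k)a_k$ converges and obeys uniform estimates, and $a-a_1-\dots-a_k$ vanishes to order $\mu_{k+1}$. The $\delta_k$ depend neither on the member of the family nor on $s$.

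\subsection{Formal solutions}

Let $g$ be a metric on $S\times(B_{r_0}\setminus\{0\})$ whose coefficients satisfy
\begin{equation}\label{eq:metric}
g-(g_S+dy^2)=O(r^\theta),\qquad 0<\theta\le1,
\end{equation}
for a smooth metric $g_S$ on $S$. A smooth metric as in (i) satisfies this with $\theta=1$. Let $Y$ be $\bC$ or $\tau E$, with Euclidean unit normal $\nu$. Denote by $H(w)$ the $g$-mean curvature of the graph $\{(z,y+w\nu):y\in Y\}$, and by $H_Y(w)$ the Euclidean mean curvature of the graph of $w(z,\cdot)$ in $\R^m$. Put $\mathcal Jw=(r^{j-1}\nabla_z^i\nabla_y^jw)_{i+j\le2}$.

The quantity $rH(w)$ is a smooth function of the scale-invariant geometry of $Y$, of the coefficients $g_{ab}$ and $r\partial g_{ab}$ at the point of the graph, and of the entries $r^{i+j-1}\nabla_z^i\nabla_y^jw$. Replace $g_{ab}$ by the product coefficients, and replace $r\partial g_{ab}$ and the entries with $i\geq1$ by zero. This changes the arguments by $O(r^\theta)$ and produces $rH_Y(w)$. Hence, as long as $|w|/r$ is small and $\mathcal Jw$ is bounded,
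\begin{equation}\label{eq:structure}
H(w)=H_Y(w)+r^{\theta-1}\mathcal R(z,y,\mathcal Jw),
\end{equation}
where $\mathcal R$ and all its derivatives in the last argument are $O(1)$. In particular $H(0)=O(r^{\theta-1})$. Moreover, $H_Y(w)+J_Yw$ is $r^{-1}$ times a term at least quadratic in $\mathcal Jw$. So if $w=O(r^{1+\theta})$ and $v=O(\eps r^\mu)$ with $\mu\geq1+\theta$, then
\begin{equation}\label{eq:lin}
H(w+v)=H(w)-J_Yv+O(\eps r^{\mu-2+\theta}).
\end{equation}

\begin{lemma}\label{lem:cone}
Assume \eqref{eq:metric} and $H(0)=O(\eps r^{\theta-1})$. After decreasing $\theta$, there is $w=O(\eps r^{1+\theta})$ with $H(w)=O(\eps r^\infty)$. One can take $w$ supported in $\{r<\delta\}$ for any $\delta>0$, and the bounds on $w$ do not depend on $\delta$.
\end{lemma}

\begin{proof}
Decrease $\theta$ so that Lemma \ref{lem:E}(2) applies to all the weights $\mu_k=1+k\theta$, $k\geq1$. Suppose that
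\[
h_k:=H(w_1+\dots+w_{k-1})=O(\eps r^{\mu_k-2}),
\]
as is the case for $k=1$. Apply the right inverse of weight $\mu_k$ to $\chi(r/r_0)h_k$, treating $z$ and $s$ as parameters. This operator is linear and commutes with $\partial_z$ and $\partial_s$, so the result is $O(\eps r^{\mu_k})$. Cut it off at a radius so small that the partial sum remains a small graph, and call it $w_k$. Cutoffs only contribute errors $O(\eps r^\infty)$, so \eqref{eq:lin} gives $h_{k+1}=O(\eps r^{\mu_{k+1}-2})$. Let $w$ be a Borel sum of the $w_k$, multiplied by $\chi(r/\delta)$. By \eqref{eq:lin} again, $H(w)=O(\eps r^\infty)$.
\end{proof}

The second lemma solves a formal Cauchy problem. In it, $H(u)$ denotes the mean curvature of the $\hg$-normal graph of $u$ over $\Sigma$, computed with respect to a smooth metric on $N$.

\begin{lemma}\label{lem:cauchy}
Let $\Sigma$ and $Z\subset\Sigma$ be tame. Let $u$ be a uniformly small function on $\Sigma$ with bounded derivatives, such that $H(u)=O(\eps r^\infty)$. Then there is $v=O(\eps r^\infty)$ with $|v|\le C\eps d^2$, $|\nabla v|\le C\eps d$ and
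\[
H(u+v)=O(\eps r^\infty d^\infty).
\]
One can take $v$ supported in an arbitrarily thin collar of $Z$, with the same $C$. In the presence of the parameter $s$, these bounds also hold for $\partial_sv$.
\end{lemma}

\begin{proof}
The map $u\mapsto rH(u)$ is a uniformly elliptic quasilinear operator whose coefficients are bounded with all derivatives. Let $\varrho$ be the signed distance from $Z$. Adding a term $v_k\varrho^{k+2}$, where $k\geq0$ and $v_k$ is a function on $Z$, changes $rH$ by
\[
-(k+2)(k+1)\,\mathsf a\,v_k\varrho^k+O(\varrho^{k+1}).
\]
Here $\mathsf a\geq c>0$ is the principal symbol evaluated on $d\varrho$. It depends only on the $1$-jet of the function along $Z$, which such terms do not change. We can therefore choose $v_k=O(\eps r^\infty)$ recursively so as to cancel the Taylor coefficients of $H$ along $Z$. Let $v$ be a Borel sum of these terms, cut off to the desired collar. Then $H(u+v)$ is $O(\eps r^\infty)$ and flat on $Z$, and Taylor's formula gives the claim.
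\end{proof}

\section{Deformation theory}\label{sec:deform}

Fix $S$, $F$ and $X$, and let $\Phi_s$ be the flow of $X$. Let $\gamma$ range in a family of metrics which is bounded in $C^\infty$ and uniformly positive definite, and for each of which these data form a configuration. Suppose that, for some $\eps=\eps(\gamma)$,
\begin{equation}\label{eq:hyp}
\text{the mean curvature of $F\setminus S$ in the metric $\Phi_s^*\gamma$ is $O(\eps)$ for $|s|\le1$.}
\end{equation}
The metrics $\Phi_s^*\gamma$ satisfy (i), so by \eqref{eq:structure} this always holds with $\eps=1$.

\begin{proposition}\label{pro:deform}
Let $U\supset F$ be open, $\alpha\in(0,1)$ and $\eta>0$. For each $\gamma$ there are $f\in C_c^\infty(U)$ and compact sets $F_s$, $|s|<s_0$, with $S\subset F_s\subset U$ and the following properties.
\begin{enumerate}
\item[(a)] $\|f\|_{C^{0,\alpha}}<\eta$, and $\|f\|_{C^k}\le C_k\eps$ for all $k$, with $C_k$ independent of $\gamma$. Moreover $f=0$ on $F_0$, and $|\vol_\gamma F_0-\vol_\gamma F|<\eta$.
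\item[(b)] The hypersurfaces $F_s\setminus S$ are tame, and are small graphs over $\Phi_s(F)\setminus S$. Near $S$, each is the graph over $S\times R_s\bC$ of an $O(r^{1+\theta})$ function.
\item[(c)] In uniform tubular coordinates $(x,t)$ around $F_0\setminus S$ we have $F_s\setminus S=\{t=sW_s(x)\}$, where $W$ is bounded with all derivatives and $|W_s|+|\nabla W_s|\geq c>0$.
\item[(d)] For every $\ell$, the mean curvature of $F_s\setminus S$ in the metric $e^{2f}\gamma$ is $s^\ell\,O(r^\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textsl{Step 1: correction along $S$.} Apply Lemma \ref{lem:cone} to $S\times\bC$ and the metrics $\Phi_s^*\gamma$. We obtain $w_s=O(\eps r^{1+\theta})$, supported in $\{r<\delta\}$. Replace $S\times\bC$ by the graph of $w_s$ in $F\setminus S$, and apply $\Phi_s$. The resulting hypersurfaces $\Sigma_s$ have $\gamma$-mean curvature $O(\eps r^\infty)$.

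The hypersurface $\Sigma:=\Sigma_0$ is tame. For small $s$, $\Sigma_s$ is the $\hg$-normal graph over $\Sigma$ of a function $u_s$, bounded with all derivatives, with $u_0=0$. Put $\dot u=\partial_su_s|_{s=0}$. The $\hg$-derivatives of $w_s/r$ and $\partial_sw_s/r$ are at most $C\delta^\theta$. So for small $\delta$, the function $\dot u$ is $C^1$-close to the $\hg$-normal component of $X$ along $F\setminus S$. By (iii) and \eqref{eq:rot},
\[
|\dot u|+|\nabla\dot u|\geq c>0 .
\]
It follows that $Z=\{\dot u=0\}$ is tame in $\Sigma$ and that $|\dot u|\geq cd$.

\textsl{Step 2: correction along $Z$.} Apply Lemma \ref{lem:cauchy} to $u_s$ and $Z$, obtaining $v_s$. Let $F_s$ be the union of $S$ and the graph of $u_s+v_s$. Its mean curvature, as a function of $(x,s)\in\Sigma\times(-s_0,s_0)$, is $O(\eps r^\infty d^\infty)$. Let $t$ be the normal coordinate of $\Sigma$ minus $v_0(x)$. Then
\[
F_s\setminus S=\{t=sW_s(x)\},\qquad W_0=\dot u+\partial_sv_s|_{s=0}.
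\]
If the collar is thin enough, we still have $|W_0|\geq cd$ and $|W_0|+|\nabla W_0|\geq c$, with a smaller $c$. Decreasing $s_0$ gives (c). Property (b) holds because $v_s=O(r^\infty)$. The inclusion $F_s\subset U$ and the volume estimate hold once $\delta$, $s_0$ and the collar are small.

\textsl{Step 3: the conformal factor.} Let $\mathcal F$ be the class of $O(\eps r^\infty d^\infty)$ functions on $\Sigma$. It is preserved by differentiation, by multiplication by functions that are bounded with all derivatives, and by division by $r$ and by $W_0$. We look for a formal series $f=\sum_{k\geq0}f_k(x)t^{k+1}$, with $f_k\in\mathcal F$, such that
\[
h(x,s):=\bigl(H_\gamma+(n-1)\partial_\nu f\bigr)\big|_{F_s}
\]
has vanishing Taylor series at $s=0$.

By Step 2, the Taylor coefficients in $s$ of $H_\gamma|_{F_s}$ lie in $\mathcal F$. The contribution of $f_kt^{k+1}$ to $h$ also has Taylor coefficients in $\mathcal F$. It begins with
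\[
(n-1)(k+1)\,|dt|_\gamma\,W_0^k\,f_k\,s^k ,
\]
where $r|dt|_\gamma$, evaluated at $t=0$, is bounded away from zero and is bounded with all derivatives. Hence we can choose $f_k\in\mathcal F$ recursively so as to cancel the coefficient of $s^k$.

Let $f$ be a Borel sum of this series, multiplied by $\chi(t/\delta')$ for a small $\delta'$. Then $f=O(\eps r^\infty)$, and $f$ vanishes on $F_0$ and is supported in $U$. By Taylor's formula $h=s^\ell O(r^\infty)$ for all $\ell$, which is (d) in view of \eqref{eq:conf}. Finally, $|f|\le C\delta'$ and $|df|_\gamma\le C$, with $C$ independent of $\delta'$. So $\|f\|_{C^{0,\alpha}}<\eta$ for a suitable fixed $\delta'$.
\end{proof}

\section{Desingularization theory}\label{sec:desing}

We now fix one metric $\gamma$, together with $f$ and $F_s$ as in Proposition \ref{pro:deform}. From here on $s$ merely labels the members of a family, and no $s$-derivatives are taken. Put $g_*=e^{2f}\gamma$ and $V=\vol_\gamma F_0$. Choose an open set $U'$ with $F_0\subset U'\Subset U$, and consider the Fr\'echet space
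\[
\cI=\{\varphi\in C^\infty(N):\ \varphi\text{ is flat on }F_0\cup(N\setminus U')\}.
\]

\begin{proposition}\label{pro:baire}
For $\varphi$ in a dense $G_\delta$ subset of $\cI$, the metric $e^{2\varphi}g_*$ admits embedded minimal hypersurfaces $M_k\subset U'$, diffeomorphic to $F^\#$, with $\vol(M_k)\to V$ and $\Ind(M_k)\to\infty$.
\end{proposition}

\subsection{Conformal corrections that are flat on $F_0$}

\begin{lemma}\label{lem:correct}
Let $g$ be a smooth metric on $N$. Let $\Sigma_j$ be a tame sequence, contained in a compact subset of $U'$, such that the sets $Z_j=\Sigma_j\cap F_0$ are tame hypersurfaces of $\Sigma_j$. Suppose that on $\Sigma_j$
\[
H_g=O(\eps_jr^\infty),\qquad \dist_{\hg}(\cdot,F_0\setminus S)\geq\sigma_jd,
\]
where $0<\sigma_j\le1$ and $\eps_j/\sigma_j\to0$. Then for large $j$ there are $\varphi_j\in\cI$ with
\[
\|\varphi_j\|_{C^k}\le C_k\,\eps_j\sigma_j^{-k}\quad\text{for all }k,
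\]
and $v_j=O(\eps_jr^\infty)$ with $v_j=|\nabla v_j|=0$ on $Z_j$, such that the graph $\Sigma_j'$ of $v_j$ is minimal for $e^{2\varphi_j}g$. Moreover $\Sigma_j'\cap F_0=Z_j$.
\end{lemma}

\begin{proof}
We drop the index. Lemma \ref{lem:cauchy}, with $u=0$, gives $v$ such that $\Sigma'$ has mean curvature $H'=O(\eps r^\infty d^\infty)$. Since $|v|\le C\eps d^2$, the point of $\Sigma'$ over $x$ is at distance at least $\sigma d(x)/2$ from $F_0\setminus S$.

Use tubular coordinates $(x,t)$ around $\Sigma$, shifted so that $\Sigma'=\{t=0\}$. Let $\tilde d$ be comparable to $d$, and smooth with bounded derivatives on $\Sigma\setminus Z$. Define
\[
\varphi(x,t)=-\frac{H'(x)}{(n-1)\,|dt|_g(x,0)}\;t\;\chi\Bigl(\frac{t}{c\,\sigma\,\tilde d(x)}\Bigr).
\]
For a small uniform $c$, the support of $\varphi$ lies in the tube and in $U'$, and meets $F_0$ only along $Z\cup S$. Each derivative costs at most a factor $C(\sigma rd)^{-1}$. Hence the derivatives of order $k$ are bounded by $C\eps\sigma^{-k}r^\ell d^\ell$ for every $\ell$. It follows that $\varphi$ extends by zero to an element of $\cI$ with the stated bounds. By \eqref{eq:conf}, $\Sigma'$ is minimal for $e^{2\varphi}g$.
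\end{proof}

\subsection{Proof of Proposition \ref{pro:baire}}

Let $\mathcal O_k$ be the set of those $\varphi\in\cI$ for which $e^{2\varphi}g_*$ admits an embedded minimal hypersurface $M\subset U'$ such that
\[
M\cong F^\#,\qquad \ker J_M=0,\qquad \Ind(M)\geq k,\qquad|\vol(M)-V|<1/k .
\]
By the implicit function theorem $\mathcal O_k$ is open. By Baire's theorem it suffices to show that it is dense. Fix $\varphi\in\cI$ and an integer $K$, and put $g=e^{2\varphi}g_*$. We shall reach $\mathcal O_k$ by adding to $\varphi$ three elements of $\cI$, each arbitrarily small in $C^K$.

\medskip
\textsl{Step 1: a second singular minimal hypersurface.} Each point of $F_s$ lies within $\gamma$-distance $C|s|r$ of $F_0$, where $\varphi$ is flat. So by (d) and \eqref{eq:conf}, $F_s\setminus S$ has $g$-mean curvature $O(|s|^\ell r^\infty)$ for every $\ell$. By (c), the sets $\{W_s=0\}$ are tame and $|W_s|\geq cd$. Thus Lemma \ref{lem:correct} applies to $F_s\setminus S$ as $s\downarrow0$, with $\sigma=cs$ and $\eps=s^{K+2}$. It gives conformal factors that tend to zero in $C^K$, and minimal hypersurfaces whose volumes tend to $V$.

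Fix a small $s>0$. Call $g'$ the new metric, and $F'$ the union of $S$ and the new minimal hypersurface. Then $|\vol_{g'}F'-V|<1/k$, and $F'\setminus S$ is transverse to $F_0$. Near $S$, $F'$ is the graph of an $O(r^{1+\theta})$ function $w'$ over $S\times\bC'$, where $\bC'=R_s\bC$ is transverse to $\bC$. Constants may now depend on $s$.

\medskip
\textsl{Step 2: inserting the smoothings.} Over each component of $S$, let $E$ be a translate of $R_sE^\pm$, with the prescribed sign, that avoids the origin and is transverse to $\bC$. By Sard's theorem almost every translate will do. Outside a ball $B_{L\tau}$, the hypersurface $\tau E$ is the graph over $\bC'$ of a function $\omega_\tau=O(\tau)$.

Extend $w'\nu$ to a vector field $T(z,y)=O(r^{1+\theta})$ with values in $\R^m$, and put $\Psi(z,y)=(z,y+T(z,y))$. For small $r_1$, the map $\Psi$ is a diffeomorphism of $\{0<r<r_1\}$ onto its image, and it takes $S\times\bC'$ to $F'$. The metric $\Psi^*g'$ satisfies \eqref{eq:metric}, and $S\times\bC'$ is minimal for it. We claim that in this metric
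\begin{equation}\label{eq:neck}
H(S\times\tau E)=O(\tau r^{\theta-2}).
\end{equation}
For $r\le2L\tau$ this follows from the bound $O(r^{\theta-1})$ given by \eqref{eq:structure}. For larger $r$, use \eqref{eq:structure} with $Y=\bC'$. There $H_Y(\omega_\tau)=0$, $\mathcal R(z,y,0)=0$ and $\mathcal J\omega_\tau=O(\tau r^{-1})$, which proves the claim.

Since $r\geq c\tau$ on $\tau E$, the right-hand side of \eqref{eq:neck} is $O(\tau^{\theta/2}r^{\theta/2-1})$. So Lemma \ref{lem:cone} applies with $\eps=\tau^{\theta/2}$, and gives a correction $w_\tau$ supported in $\{r<r_1/4\}$. Take the graph of $w_\tau$ over $S\times\tau E$. Cut off $\omega_\tau$ in $\{r_1/2<r<r_1\}$, which creates an error $O(\tau)$ there. Then apply $\Psi$ and attach the rest of $F'$. For small $\tau$ we obtain closed embedded hypersurfaces $\Sigma_\tau\subset U'\setminus S$, diffeomorphic to $F^\#$, with
\[
H_{g'}(\Sigma_\tau)=O(\tau^{\theta/2}r^\infty).
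\]

We verify the other hypotheses of Lemma \ref{lem:correct}. Let $\tau_j\to0$ and $x_j\in\Sigma_{\tau_j}$, and dilate about $x_j$ by the factor $1/r(x_j)$. Along a subsequence the pairs $(\Sigma_{\tau_j},F_0)$ converge, smoothly and with multiplicity one away from $\{r=0\}$, to one of the following:
\begin{itemize}
\item a dilate of $(F',F_0)$, if $r(x_j)$ stays away from zero;
\item $(\R^{n-m}\times\bC',\ \R^{n-m}\times\bC)$, if $r(x_j)\to0$ and $\tau_j/r(x_j)\to0$;
\item $(\R^{n-m}\times\kappa E,\ \R^{n-m}\times\bC)$, if $\tau_j/r(x_j)\to\kappa>0$.
\end{itemize}
Indeed $T$, $w_\tau$ and the graph function of $F_0$ are $o(r)$ in the scale-invariant sense, so they disappear in the last two limits. Each limit is a transverse pair of properly embedded hypersurfaces in $\{r>0\}$. Arguing by contradiction, we conclude that for small $\tau$ both $\Sigma_\tau$ and $\Sigma_\tau\cap F_0$ are tame, and that $\dist_{\hg}(\cdot,F_0\setminus S)\geq\sigma d$ on $\Sigma_\tau$ with $\sigma>0$ independent of $\tau$.

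Lemma \ref{lem:correct} now gives $\varphi_\tau\in\cI$, tending to zero in $C^\infty$, and closed embedded hypersurfaces $M_\tau\cong F^\#$ that are minimal for $e^{2\varphi_\tau}g'$. They converge smoothly to $F'$ away from $S$. The volume of $M_\tau\cap\{r<\delta\}$ is at most $C\delta^{m-1}$, so $\vol(M_\tau)\to\vol_{g'}F'$.

\medskip
\textsl{Step 3: the index.} Since $\bC'$ is unstable, the second variation of $\R^{n-m}\times\bC'$ is negative on some function with compact support in $\{r>0\}$. The dilations of $F'$ about a point of $S$ converge smoothly to this cylinder in $\{r>0\}$. Transplant the function to $F'$ at $k$ small and widely separated scales. We get $k$ functions with disjoint compact supports in $F'\setminus S$, each with negative second variation. By smooth convergence, $\Ind(M_\tau)\geq k$ for small $\tau$. Fix such a $\tau$ for which also $|\vol(M_\tau)-V|<1/k$, and write $M=M_\tau$.

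\medskip
\textsl{Step 4: nondegeneracy.} Take $\zeta\in\cI$ positive on $U'\setminus F_0$, and $\rho\in C^\infty(N)$ equal near $M$ to the squared distance from $M$. Multiply the metric by $e^{-2a\zeta\rho}$, with $a>0$. Then $M$ is still minimal, its induced metric is unchanged, and $J_M$ becomes $J_M+2(n-1)a\zeta$. The function $\zeta$ is positive on a dense subset of $M$. So for small $a$ the nonpositive eigenvalues of $-J_M$ become negative, while the positive ones stay positive. We have reached $\mathcal O_k$. \qed

\subsection{Proof of Theorem \ref{thm:round}}

Write $S^n\subset\R^m\times\R^{n+1-m}$, where $m\le n$, and put
\[
S=\{y=0\}\cong S^{n-m},\qquad F=S\cup\{y\in\bC\},\qquad X=(\Lambda y,0).
\]
With the tube $(z,y)\mapsto(y,\sqrt{1-|y|^2}\,z)$, and by \eqref{eq:rot}, these data form a configuration for $\gamma_0$. The hypersurface $F\setminus S$ is minimal, because the cone over it is $\bC\times\R^{n+1-m}$. The field $X$ is Killing.

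If $4\le n\le7$, take $p=2$ and $m=n$. Then $S$ consists of two points, to which we give opposite signs. We get
\[
F^\#=(D^p\times S^{q-1})\cup(S^{p-1}\times D^q)\cong S^{n-1}.
\]
For $n=4$, $F$ is the Clifford football, of volume $2\pi^2\int_0^\pi\sin^2=\pi^3$. For arbitrary $n\geq4$, take $p=q=2$ and the sign $+$ everywhere. Then
\[
F^\#=S^1\times\bigl((D^2\times S^{n-4})\cup(S^1\times D^{n-3})\bigr)\cong S^1\times S^{n-2}.
\]

Suppose that the theorem fails for some $\mathcal V$ and $\eta$, along a sequence $\gamma_i\to\gamma_0$. By Remark \ref{rem:normal} there are diffeomorphisms $\Theta_i\to\mathrm{id}$ such that $\gamma_i'=\Theta_i^*\gamma_i$ satisfies (i). Put
\[
\eps_i=\max\Bigl\{\frac1i,\ \sum_{k\geq1}2^{-k}\min\{1,\|\gamma_i'-\gamma_0\|_{C^k}\}\Bigr\}.
\]
Then $\eps_i\to0$, and $\|\gamma_i'-\gamma_0\|_{C^k}\le C_k\eps_i$ for all $i$ and $k$.

For a smooth metric $g$ satisfying (i), the argument leading to \eqref{eq:structure} expresses the mean curvature of $S\times\bC$ as a smooth function of $r$, $y/r$, $g_S$, $r^{-1}(g-g_S-dy^2)$ and $\partial g$. This mean curvature vanishes for $\Phi_s^*\gamma_0=\gamma_0$. Hence \eqref{eq:hyp} holds for the family $\{\gamma_i'\}$ with $\eps=\eps_i$.

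Proposition \ref{pro:deform}, applied with $\eta/2$, gives $f_i\to0$ in $C^\infty$. Proposition \ref{pro:baire} gives $\varphi_i\to0$ in $C^\infty$ such that $e^{2f_i+2\varphi_i}\gamma_i'$ admits minimal hypersurfaces $M_k\cong F^\#$ satisfying \eqref{eq:goal}. For large $i$, their volumes converge to a number less than $\vol_{\gamma_0}F+\eta$, and we discard finitely many of them. The push-forward of this metric by $\Theta_i$ is conformal to $\gamma_i$ and lies in $\mathcal V$ for large $i$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:all}}

It suffices to find a configuration inside $U$ whose resolution is a sphere. Take $p=q=2$, and start from the Clifford football in $S^4$ with opposite signs, whose resolution is $S^3$. Around one of its regular points, remove from $S^4$ an open coordinate ball in which the football is a flat disc. What remains is a pair $(D^4,P)$, where $P$ has two singular points and meets $\partial D^4$ in an equator $S^2$. The resolution of $P$ is the complement of a disc in $S^3$, so it is $D^3$ with its standard boundary. Now set
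\[
F=(P\times S^{n-4})\cup(S^2\times D^{n-3})\ \subset\ (D^4\times S^{n-4})\cup(S^3\times D^{n-3})\cong S^n .
\]
The singular set $S$ consists of two copies of $S^{n-4}$, and near it $F\setminus S=S\times\bC$. The resolution is
\[
F^\#=(D^3\times S^{n-4})\cup(S^2\times D^{n-3})\cong S^{n-1}.
\]

Delete from $S^n$ a point outside $F$, and identify the rest with a coordinate ball in $U$. By Remark \ref{rem:normal}, after moving $F$ and its tube by a diffeomorphism supported in $U$, condition (i) holds. Near $S$, the normal component of $\Lambda y$ has zero as a regular value. By transversality it extends to a function on $F\setminus S$ with the same property. Realize this function as the normal component of a vector field $X$ equal to $\Lambda y$ near $S$, and shrink the tube. This gives (iii). The theorem follows from Proposition \ref{pro:deform} with $\eps=1$, and from Proposition \ref{pro:baire} with $\varphi$ small. \qed

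\section{Concluding remarks}\label{sec:concl}

\begin{enumerate}
\item \textsl{Theorem \ref{thm:all} fails with $C^1$ in place of $C^{0,\alpha}$.} Let $(N,\gamma)$ be hyperbolic. The exponential $w$ of a Busemann function on the universal cover satisfies $\nabla^2w=w\gamma$ and $|\nabla w|=w$. So $w$ is strictly convex for the lift of any metric that is $C^1$-close to $\gamma$. A minimal hypersphere for such a metric would lift to the universal cover, contradicting the maximum principle.

\item \textsl{The constant $\pi^3$ is optimal.} Given $\eta>0$, closed embedded minimal hypersurfaces of volume at most $\pi^3-\eta$ have uniformly bounded index, for all metrics close enough to $\gamma_0$ on $S^4$. The argument is standard (compare \cite{CLW24}). Otherwise a sequence of counterexamples would converge to a stationary integral varifold in $(S^4,\gamma_0)$, which is a cycle mod $2$ by \cite{Whi09}. By the monotonicity formula on the cone over it, all its densities are less than $\pi^3/(2\pi^2)=\pi/2$.

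If it had a singular point, iterated tangent cones would give a nonplanar cone $\R^j\times C_0$, with $C_0$ smooth and of multiplicity one away from the origin. If $\dim C_0=1$, then $C_0$ has an even number of rays and at most three of them, so it is a line. If $\dim C_0=2$, its link is a great circle. If $\dim C_0=3$, its link is an embedded minimal surface in $S^3$ of area less than $2\pi^2$, hence an equator by \cite{Alm66,MN14}. So the limit is smooth with multiplicity one. By Allard's theorem the convergence is smooth, and the indices are bounded.

\item \textsl{What remains open.} We do not know whether the statement on hyperspheres in Theorem \ref{thm:round} holds for $n\geq8$. Quadratic cones in $\R^m$ are stable for $m\geq8$, so in these dimensions our singular set has positive dimension. The round models above then resolve to products of spheres. The spun model used for Theorem \ref{thm:all} does resolve to a sphere, but it is not minimal in the round metric. By Propositions \ref{pro:deform} and \ref{pro:baire}, it would be enough to find a configuration in $(S^n,\gamma_0)$ with $F$ minimal, $X$ Killing and $F^\#\cong S^{n-1}$.
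\end{enumerate}

\end{document}
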